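\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\ran}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\re}{Re}

\title{A Characterization of Robustness of\\ Strong Stability of Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

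\begin{document}
\maketitle
\vspace{-8ex}

\begin{abstract}
We determine exactly in which graph norms the strong stability of a semigroup is robust under time-varying perturbations. The state space is any complex Banach space, nothing is assumed about the spectrum of the generator, and the perturbations may have infinite rank and be nonlinear. Robustness holds if and only if the input-output map is bounded on $L^2$ and a scalar convolution of two orbit norms is bounded. In the contractive case these two quantities determine the admissible size of the perturbation up to an absolute constant. As consequences we obtain preservation of polynomial decay rates, an exact stability radius for symmetric graph norms on Hilbert spaces, and a characterization of maximal regularity as a robustness property. The results are illustrated with multiplication semigroups and analytic semigroups.
\end{abstract}

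\section{Introduction}

A strongly continuous semigroup $T(t)$ with generator $A$ is \emph{strongly stable} if $\norm{T(t)x}\to0$ as $t\to\infty$ for every $x\in X$. Unless the stability is exponential, it is destroyed by the perturbation $A+\eps I$ for every $\eps>0$. A robustness theory for strong stability must therefore measure perturbations in a norm stronger than the operator norm, and the basic question is which norms will do.

Paunonen~\cite{Pau12,Pau14} discovered that graph norms of fractional powers are suitable. Suppose that $X$ is a Hilbert space, $T(t)$ is strongly stable, $\sigma(A)\cap i\R=\{i\omega_k\}_{k=1}^d$, and $\norm{R(i\omega,A)}$ is $O(\abs{\omega-\omega_k}^{-\alpha})$ near each $\omega_k$ and bounded for large $\abs\omega$. By \cite[Thm.~4]{Pau14}, a finite rank perturbation $A+B_0C_0$ then generates a strongly stable semigroup if $\beta+\gamma=\alpha$ and the norms
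\begin{equation}\label{eq:Pau}
\norm{B_0}+\norm{(i\omega_k-A)^{-\beta}B_0},\qquad \norm{C_0}+\norm{(-i\omega_k-A^\ast)^{-\gamma}C_0^\ast}
\end{equation}
are small. There is a parallel result for polynomial stability, and finite rank can be relaxed to a Hilbert--Schmidt condition, see~\cite{Pau15} and \cite[Sec.~2]{BaiPau}. These results give sufficient conditions. Their proofs use a resolvent criterion for uniform boundedness which is tied to Hilbert spaces and to constant linear perturbations. The classical alternative is the Miyadera--Voigt condition~\cite[Sec.~III.3]{EngNag}, \cite{CasPia}. It requires integrable decay, whereas the orbits associated with~\eqref{eq:Pau} in general decay only like $t^{-\beta/\alpha}$ and $t^{-\gamma/\alpha}$.

In this paper we give a necessary and sufficient condition. We understand robustness as in the theory of absolute stability, where the uncertainty may depend on time:
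\begin{equation}\label{eq:pert}
\dot x(t)=Ax(t)+B\Delta(t)Cx(t),\qquad \norm{\Delta(t)}\le\delta .
\end{equation}
The fixed operators $B$ and $C$ specify the norm in which the perturbation is measured. For graph norms they are functions of $A$, and in this case our main result reads as follows.

\begin{theorem}\label{thm:intro}
Let $T(t)$ be a strongly stable semigroup on a complex Banach space $X$, and let $B,C\in\Lin(X)$ commute with $T(t)$. There exists $\delta>0$ such that all solutions of all equations~\eqref{eq:pert} tend to zero if and only if
\begin{itemize}
\item[\textup{1.}] convolution with $CT(\cdot)B$ is a bounded operator on $L^2(\R_+;X)$, and
\item[\textup{2.}] $\displaystyle\sup_{t>0}\ \sup_{\norm x,\norm{x^\ast}\le1}\ \int_0^t\norm{B^\ast T(t-s)^\ast x^\ast}\,\norm{CT(s)x}\,ds<\infty$.
\end{itemize}
\end{theorem}

On a Hilbert space the first condition says that $CR(\lambda,A)B$ is bounded for $\re\lambda>0$. For the graph norms~\eqref{eq:Pau} with $\beta,\gamma>0$ the second condition follows from the first. For these exponents the stability theorems of~\cite{Pau14} therefore extend to time-varying and nonlinear perturbations of any rank.

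The least expected part of Theorem~\ref{thm:intro} is the necessity of the first condition on Banach spaces. For exponentially stable semigroups, the stability radius is known to lie between the reciprocal of the norm of the convolution operator and the reciprocal of the supremum of the transfer function. These bounds agree on Hilbert spaces but not in general, see Hinrichsen and Pritchard~\cite{HinPri} and Clark, Latushkin, Montgomery-Smith and Randolph~\cite{CLMR}. We show that for graph norms the first bound has the correct order of magnitude. For analytic semigroups this yields a characterization of maximal regularity. That property is a standard sufficient condition for treating time-varying perturbations~\cite{ACFP}, and it turns out to be necessary for their uniform stability.

The necessity is proved by renormalization. If the convolution operator is large on some time scale, then second order effects of the perturbations on that scale act as a larger perturbation on the next scale, and this cannot go on indefinitely. The argument uses three classical tools: the extremal norm of Rota and Strang~\cite{RotStr}, Carath\'eodory's coefficient inequality, and the good-$\lambda$ method of Burkholder and Gundy~\cite{BurGun}. The sufficiency is proved by estimating the equation forward from time $0$ and its adjoint backward from time $t$, and joining the estimates at $t/2$.

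Section~\ref{sec:main} contains the statements of the results. The sufficiency of our conditions is proved in Section~\ref{sec:suff} and their necessity in Section~\ref{sec:nec}. Fractional graph norms, decay rates and the exact stability radius are treated in Section~\ref{sec:frac}. Section~\ref{sec:ex} is devoted to examples and Section~\ref{sec:concl} to final remarks.

The following example, verified in Section~\ref{sec:ex}, shows how precisely the criterion separates robust norms from the others.

\begin{example}\label{ex:diag}
Let $X=\ell^2$, $Ae_k=-k^{-1}e_k$, $C=A$, and $Be_k=(\log(1+k))^{-a}e_k$ with $a\ge0$. Then the strong stability is robust in the sense of Theorem~\ref{thm:intro} if and only if $a\ge1/2$. The value $a=0$ corresponds to $\beta=0$ and $\gamma=1$ in~\eqref{eq:Pau}. For these exponents small constant finite rank perturbations preserve stability, while arbitrarily small time-varying perturbations produce unbounded solutions.
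\end{example}

All Banach spaces are complex and all semigroups are strongly continuous. We write $\Dom(A)$, $\ran(A)$ and $R(\lambda,A)$ for the domain, range and resolvent of $A$, and $\ip{x}{x^\ast}$ for the duality. For $v\in U$ and $\ell\in Y^\ast$, the operator $y\mapsto\ip y\ell v$ is denoted by $v\otimes\ell$. Measurability means Bochner measurability, with respect to the operator norm in the case of operator functions. The conjugate exponent of $p$ is $p'$, and $f\lesssim g$ means $f\le Kg$ with a constant independent of the variables under consideration.

\section{Main Results}\label{sec:main}

Our standing assumption is that the norms used for measuring the perturbation are respected by the semigroup.

\begin{assumption}\label{ass}
Let $X$, $U$ and $Y$ be Banach spaces, $B\in\Lin(U,X)$ and $C\in\Lin(X,Y)$.
\begin{itemize}
\item[\textup{1.}] The operator $A$ generates a uniformly bounded semigroup $T(t)$ on $X$.
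\item[\textup{2.}] There are uniformly bounded semigroups $T_U(t)$ on $U$ and $T_Y(t)$ on $Y$ such that $T(t)B=BT_U(t)$ and $CT(t)=T_Y(t)C$ for $t\ge0$.
\end{itemize}
\end{assumption}

The second part holds if $U=Y=X$ and $B$ and $C$ commute with $T(t)$. It also holds if $B$ and $C$ are inclusions $U\subset X\subset Y$ between spaces on which $T(t)$ acts as a bounded semigroup. Domains and ranges of fractional powers of $i\omega-A$ and the corresponding extrapolation spaces are examples.

Let $\PP_\delta$ be the closed ball of radius $\delta$ in $L^\infty(\R_+;\Lin(Y,U))$. For $\Delta\in\PP_\delta$ the mild solutions of~\eqref{eq:pert} are given by a strongly continuous evolution family $T_\Delta(t,s)$, $t\ge s\ge0$, which satisfies
\begin{equation}\label{eq:voc}
\begin{aligned}
T_\Delta(t,s)x-T(t-s)x&=\int_s^tT(t-r)B\Delta(r)CT_\Delta(r,s)x\,dr\\
&=\int_s^tT_\Delta(t,r)B\Delta(r)CT(r-s)x\,dr .
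\end{aligned}
\end{equation}
To include nonlinear perturbations, we call $x:\R_+\to X$ a \emph{$\delta$-trajectory} if
\[
x(t)=T(t)x(0)+\int_0^tT(t-s)Bu(s)\,ds,\qquad \norm{u(t)}\le\delta\norm{Cx(t)}\quad\text{a.e.,}
\]
for some locally integrable $u$. Every mild solution of $\dot x=Ax+BF(t,x)$ with $\norm{F(t,x)}\le\delta\norm{Cx}$ is a $\delta$-trajectory.

The criterion involves two quantities with values in $[0,\infty]$. The first is the norm $N_p$ of the input-output map
\[
(\F u)(t)=\int_0^tCT(t-s)Bu(s)\,ds
\]
from $L^p(\R_+;U)$ to $L^p(\R_+;Y)$. If $U$ and $Y$ are Hilbert spaces, then the Paley--Wiener Theorem gives
\begin{equation}\label{eq:PW}
N_2=\sup_{\re\lambda>0}\norm{CR(\lambda,A)B}.
\end{equation}
The second quantity is
\[
\Gamma=\sup_{t>0}\ \sup_{\norm x,\norm{x^\ast}\le1}\ \int_0^t\norm{B^\ast T(t-s)^\ast x^\ast}\,\norm{CT(s)x}\,ds .
\]
The following theorem contains Theorem~\ref{thm:intro}.

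\begin{theorem}\label{thm:main}
Under Assumption~\textup{\ref{ass}} the following are equivalent.
\begin{itemize}
\item[\textup{(a)}] There exists $\delta>0$ such that $\sup_{t\ge0}\norm{T_\Delta(t,0)x}<\infty$ for each $\Delta\in\PP_\delta$ and $x\in X$.
\item[\textup{(b)}] There exist $\delta,M>0$ such that $\norm{T_\Delta(t,0)}\le M$ for all $t\ge0$ and all piecewise constant $\Delta\in\PP_\delta$ with values of rank at most one.
\item[\textup{(c)}] There exist $\delta,M>0$ such that every $\delta$-trajectory satisfies $\sup_{t\ge0}\norm{x(t)}\le M\norm{x(0)}$.
\item[\textup{(d)}] $\Gamma<\infty$, and $N_p<\infty$ for some $p\in[1,\infty]$.
\item[\textup{(e)}] $\Gamma<\infty$, and $N_p<\infty$ for all $p\in(1,\infty)$.
\end{itemize}
If $T(t)$ is strongly stable, then these are also equivalent to the following.
\begin{itemize}
\item[\textup{(f)}] There exists $\delta>0$ such that every $\delta$-trajectory tends to zero as $t\to\infty$.
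\end{itemize}
\end{theorem}

Passing to the equivalent norm $\sup_{t\ge0}\norm{T(t)x}$ on $X$, and similarly on $U$ and $Y$, makes the three semigroups contractive. With this normalization the equivalence is quantitative.

\begin{theorem}\label{thm:quant}
Let Assumption~\textup{\ref{ass}} be satisfied with three contraction semigroups.
\begin{itemize}
\item[\textup{1.}] If $1\le p\le\infty$ and $\delta(N_p+\Gamma)\le2^{-7}$, then $\norm{T_\Delta(t,s)-T(t-s)}\le7\delta\Gamma$ for all $\Delta\in\PP_\delta$ and $t\ge s\ge0$.
\item[\textup{2.}] If \textup{(b)} holds with constants $\delta$ and $M$, then $\Gamma\le M/\delta$ and $N_p\le K_p/\delta$ for $1<p<\infty$, where $K_p$ depends only on $p$.
\end{itemize}
\end{theorem}

In particular, the supremum of those $\delta$ for which $\norm{T_\Delta(t,s)}\le2$ throughout $\PP_\delta$ lies between two absolute multiples of $1/(N_2+\Gamma)$. If the range of the perturbation is unrestricted, we find that the Miyadera--Voigt condition cannot be weakened.

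\begin{corollary}\label{cor:MV}
Let Assumption~\textup{\ref{ass}} be satisfied with $U=X$ and $B=I$. Then \textup{(a)--(e)} hold if and only if $\int_0^\infty\norm{CT(t)x}\,dt<\infty$ for every $x\in X$.
\end{corollary}

Our second main result concerns the case where, for some $0<\theta<1$,
\begin{equation}\label{eq:decay}
\norm{T(t)B}\lesssim t^{-\theta},\qquad\norm{CT(t)}\lesssim t^{\theta-1},\qquad t>0 .
\end{equation}
Then $\Gamma<\infty$, because $\int_0^t(t-s)^{-\theta}s^{\theta-1}ds$ is finite and independent of $t$.

\begin{theorem}\label{thm:rates}
Let Assumption~\textup{\ref{ass}} and~\eqref{eq:decay} be satisfied, and let $N_2<\infty$.
\begin{itemize}
\item[\textup{1.}] For each $0<\sigma<\theta$ there exist $\delta,K>0$ such that every $\delta$-trajectory satisfies
\[
\sup_{t>0}t^\sigma\norm{x(t)}\le K\sup_{t>0}t^\sigma\norm{T(t)x(0)} .
\]
\item[\textup{2.}] Let $U$ and $Y$ be Hilbert spaces and $\theta=1/2$. If $\delta N_2<1$, then \textup{(c)} holds with this $\delta$, and so does \textup{(f)} if $T(t)$ is strongly stable. If $\delta N_2>1$, then some $\delta$-trajectory is unbounded.
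\end{itemize}
\end{theorem}

By~\eqref{eq:PW}, the second part says that the classical formula for the complex stability radius remains exact in this setting without exponential stability.

We next specialize to fractional graph norms. Let $L(s)=L_1^s\cdots L_d^s$, where either $d=1$ and $L_1\in\Lin(X)$ is any sectorial operator commuting with $T(t)$, or
\begin{equation}\label{eq:Lk}
L_k=(i\omega_k-A)(1+i\omega_k-A)^{-1}
\end{equation}
with distinct $\omega_1,\dots,\omega_d\in\R$.

\begin{corollary}\label{cor:frac}
Let $T(t)$ be uniformly bounded, $\beta,\gamma>0$, $\alpha=\beta+\gamma$, $B=L(\beta)$ and $C=L(\gamma)$. Then \textup{(a)--(e)} hold if and only if $N_2<\infty$. In this case~\eqref{eq:decay} holds with $\theta=\beta/\alpha$, and for each $0<s<\beta$ there exists $\delta>0$ such that all $\delta$-trajectories with $x(0)\in\ran(L(s))$ satisfy $\norm{x(t)}=O(t^{-s/\alpha})$.

If $X$ is a Hilbert space, then \textup{(a)--(e)} hold if and only if $A+B\Delta C$ generates a uniformly bounded semigroup for all sufficiently small constant $\Delta$ of rank one.
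\end{corollary}

For the operators~\eqref{eq:Lk} we have $\ran(L(s))=\bigcap_k\ran((i\omega_k-A)^s)$, so the resulting norms are those in~\eqref{eq:Pau}. Under the hypotheses recalled in the introduction, the last condition of the corollary holds by \cite[Thm.~4]{Pau14}. The same applies to a polynomially stable semigroup on a Hilbert space with $\norm{T(t)A^{-1}}=O(t^{-1/\alpha})$, by \cite[Thm.~6]{Pau14} with $L_1=(-A)^{-1}$. For such a semigroup and small $\delta$, every perturbation $F$ with
\[
\norm{(-A)^\beta F(t,x)}\le\delta\norm{(-A)^{-\gamma}x}
\]
preserves strong stability, as well as the rate $t^{-s/\alpha}$ on $\Dom((-A)^s)$ for a given $s<\beta$.

Finally, the generator of a bounded analytic semigroup has \emph{maximal regularity} on $\R_+$ if $\norm{A(T\ast u)}_{L^2}\lesssim\norm u_{L^2}$ for all $u\in C_c(\R_+;\Dom(A))$.

\begin{corollary}\label{cor:MR}
Let $A$ generate a bounded analytic semigroup on a Banach space and let $0<\theta<1$. Then $A$ has maximal regularity on $\R_+$ if and only if \textup{(c)} holds for $B=(-A)^\theta T(h)$ and $C=(-A)^{1-\theta}T(h)$ with $\delta$ and $M$ independent of $h>0$.
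\end{corollary}

The factors $T(h)$ only serve to make $B$ and $C$ bounded. For a bounded generator they can be omitted, by Corollary~\ref{cor:frac} with $L_1=-A$.

\section{Sufficiency of the Conditions}\label{sec:suff}

In this section we prove the first part of Theorem~\ref{thm:quant} and show that robust boundedness implies robust strong stability. We may assume $B\ne0$ and $C\ne0$. Unless stated otherwise, the three semigroups are contractive. Then $\norm{CT(s)x}$ and $\norm{B^\ast T(s)^\ast x^\ast}$ are nonincreasing in $s$. Define $\phi(t)=\norm{T(t)B}$, $\psi(t)=\norm{CT(t)}$, and
\[
\Phi(t)=\sup_{\norm{x^\ast}\le1}\int_0^t\norm{B^\ast T(s)^\ast x^\ast}\,ds,\qquad
\Psi(t)=\sup_{\norm{x}\le1}\int_0^t\norm{CT(s)x}\,ds .
\]
The functions $\Phi$ and $\Psi$ are continuous, nondecreasing and subadditive. Since $\Phi(t)\ge t\phi(t)$ and $\Psi(t)\ge t\psi(t)$, both are bounded below by a positive multiple of $t$ near zero. Monotonicity gives
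\begin{equation}\label{eq:Gamma}
\max\{\phi(t)\Psi(t),\psi(t)\Phi(t)\}\le\Gamma\le\sup_{s>0}\bigl(\phi(s)\Psi(s)+\psi(s)\Phi(s)\bigr),
\end{equation}
where for the upper bound the integral defining $\Gamma$ is split at its midpoint.

\begin{lemma}\label{lem:log}
For $0<a<b$, $v\in U$ and $\ell\in Y^\ast$ we have
\begin{align*}
\int_a^b\norm{CT(s)Bv}\,ds&\le2\Gamma\Bigl(1+\log_2\frac{\Psi(b)}{\Psi(a)}\Bigr)\norm v,\\
\int_a^b\norm{(CT(s)B)^\ast\ell}\,ds&\le2\Gamma\Bigl(1+\log_2\frac{\Phi(b)}{\Phi(a)}\Bigr)\norm\ell .
\end{align*}
\end{lemma}

\begin{proof}
If $\Psi(b)\le2\Psi(a)$, then the first integral is at most $\Psi(b)\norm{T(a)Bv}\le2\Gamma\norm v$ by~\eqref{eq:Gamma}. In general $[a,b]$ is a union of at most $1+\log_2(\Psi(b)/\Psi(a))$ such intervals. The second estimate is proved in the same way.
\end{proof}

Fix $\Delta\in\PP_\delta$, $t>0$, and unit vectors $x\in X$ and $x^\ast\in X^\ast$. For $0\le s\le t$ put
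\begin{align*}
y(s)&=CT_\Delta(s,0)x,& u(s)&=\Delta(s)y(s),\\
w(s)&=B^\ast T_\Delta(t,t-s)^\ast x^\ast,& \eta(s)&=\Delta(t-s)^\ast w(s).
\end{align*}
The two identities in~\eqref{eq:voc} give
\begin{equation}\label{eq:yw}
\begin{aligned}
y(s)&=CT(s)x+\int_0^sCT(s-r)Bu(r)\,dr,\\
w(s)&=B^\ast T(s)^\ast x^\ast+\int_0^s(CT(s-r)B)^\ast\eta(r)\,dr,
\end{aligned}
\end{equation}
the last integral being a weak$^\ast$ integral.

Since the spaces need not be reflexive, we record an elementary fact.
\begin{itemize}
\item[($\ast$)] If a bounded function $h$ on a compact interval is the supremum of a family of continuous functions $h_\iota$, then $h$ can be approximated in $L^1$ by functions $s\mapsto h_{\iota(s)}(s)$ with piecewise constant $\iota$.
\end{itemize}
Indeed, countably many $h_\iota$ have the same supremum by Lindel\"of's Theorem, and monotone convergence reduces the claim to a finite family. By ($\ast$), the $L^{p'}$-norm of a weak$^\ast$ continuous $U^\ast$-valued function can be computed by testing against $L^p(U)$. Fubini's Theorem and a reversal of time then show that the convolution in the second line of~\eqref{eq:yw}, applied to $\eta$ times any bounded scalar function, obeys the $L^{p'}$-bound $N_p$. The norms involving $\eta$ below are measurable, as is seen by approximating $\Delta$ with simple functions and using lower semicontinuity.

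The next lemma reduces the problem to estimates for $y$ and $w$ on $(0,t/2)$. It uses only the contractivity of $T(t)$, and $\delta$ need not be small. We write $\norm\cdot_1$ for the norm of $L^1(0,t/2)$.

\begin{lemma}\label{lem:split}
We have
\begin{align*}
\abs{\ip{T_\Delta(t,0)x-T(t)x}{x^\ast}}
&\le\delta\phi(t/2)\norm y_1+\delta\psi(t/2)\norm w_1+\delta^2\phi(t/8)\psi(t/8)\norm y_1\norm w_1\\
&\quad+\delta^2N_p\norm y_{L^p(t/4,t/2)}\norm w_{L^{p'}(t/4,t/2)} .
\end{align*}
\end{lemma}

\begin{proof}
In $T_\Delta(t,0)=T_\Delta(t,t/2)T_\Delta(t/2,0)$ apply the second identity of~\eqref{eq:voc} to the left factor and the first identity to the right factor. This yields
\begin{align*}
\ip{T_\Delta(t,0)x-T(t)x}{x^\ast}
&=\int_0^{t/2}\ip{T(t-r)Bu(r)}{x^\ast}\,dr+\int_0^{t/2}\ip{CT(t-s)x}{\eta(s)}\,ds\\
&\quad+\int_0^{t/2}\!\!\int_0^{t/2}\ip{CT(t-s-r)Bu(r)}{\eta(s)}\,dr\,ds .
\end{align*}
The single integrals give the first two terms of the estimate. The part of the double integral over $(t/4,t/2)^2$ gives the last term by the definition of $N_p$. On the remaining part $t-s-r\ge t/4$, and so $\norm{CT(t-s-r)B}\le\psi(t/8)\phi(t/8)$.
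\end{proof}

For integers $j\le-1$ let $t_j=2^jt$ and $I_j=[t_j,t_{j+1})$, and define
\[
y_j=t_j^{1/p'}\norm y_{L^p(I_j)},\qquad w_j=t_j^{1/p}\norm w_{L^{p'}(I_j)} .
\]
By H\"older's inequality these dominate the $L^1$-norms of $y$ and $w$ on $I_j$.

\begin{lemma}\label{lem:dyadic}
Assume $\delta(N_p+\Gamma)\le2^{-7}$.
\begin{itemize}
\item[\textup{1.}] For all $n\le-1$ we have $\sum_{j\le n}y_j\le3\Psi(t_n)$ and $\sum_{j\le n}w_j\le3\Phi(t_n)$.
\item[\textup{2.}] Let $m$ be positive and nondecreasing on $(0,\infty)$, with $m(2s)\le2m(s)$. If $m\psi\le1$, then $m(t_j)y_j\le5t_j$. If $m\phi\le1$, then $m(t_j)w_j\le5t_j$.
\end{itemize}
\end{lemma}

\begin{proof}
For $s\in I_j$ split the first integral in~\eqref{eq:yw} at $r=t_{j-1}$. The part $r>t_{j-1}$ is estimated with $N_p$, and in the other part $s-r\ge t_{j-1}$. We obtain
\begin{equation}\label{eq:rec}
y_j\le t_j\norm{CT(t_j)x}+\delta N_p(y_j+2y_{j-1})+t_j\int_0^{t_{j-1}}\norm{CT(t_{j-1})Bu(r)}\,dr .
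\end{equation}
Let $\Lambda=\sup_n\Psi(t_n)^{-1}\sum_{j\le n}y_j$. This is finite because $y$ is bounded on $[0,t]$. For $0<s<t$ we have $\int_0^s\norm{y(r)}\,dr\le\Lambda\Psi(s)$, and consequently
\begin{equation}\label{eq:layer}
\int_0^{t_n}\log_2\frac{\Psi(t_n)}{\Psi(r)}\,\norm{y(r)}\,dr
=\int_0^\infty\!\!\int_{\{\Psi<2^{-\xi}\Psi(t_n)\}}\norm{y(r)}\,dr\,d\xi\le2\Lambda\Psi(t_n).
\end{equation}
Now sum~\eqref{eq:rec} over $j\le n$. By monotonicity the first terms add up to at most $2\Psi(t_n)$, and the second terms add up to at most $3\delta N_p\Lambda\Psi(t_n)$. In the third terms we use $t_j\norm{CT(t_{j-1})Bv}\le4\int_{I_{j-2}}\norm{CT(s)Bv}\,ds$. By Lemma~\ref{lem:log}, the inequality $\Psi(r)\le2\Psi(r/2)$, and~\eqref{eq:layer}, their sum is at most
\begin{align*}
4\int_0^{t_n}\!\!\int_{r/2}^{t_n}\norm{CT(s)Bu(r)}\,ds\,dr
&\le8\delta\Gamma\int_0^{t_n}\Bigl(2+\log_2\frac{\Psi(t_n)}{\Psi(r)}\Bigr)\norm{y(r)}\,dr\\
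&\le32\delta\Gamma\Lambda\Psi(t_n).
\end{align*}
Thus $\Lambda\le2+32\delta(N_p+\Gamma)\Lambda\le2+\Lambda/4$, and $\Lambda\le3$.

By what we have just proved, the last term in~\eqref{eq:rec} is at most
\[
t_j\psi(t_{j-2})\phi(t_{j-2})\cdot3\delta\Psi(t_{j-2})\le3\delta\Gamma t_j\psi(t_{j-2}).
\]
Suppose $m\psi\le1$, so that $m(t_j)\psi(t_{j-2})\le4$. The number $Z=\sup_jm(t_j)y_j/t_j$ is finite, and $m(t_j)y_{j-1}/t_j\le Z$. Hence~\eqref{eq:rec} implies $Z\le4(1+3\delta\Gamma)+3\delta N_pZ$, and $Z\le5$.

The estimates for $w$ follow by the same steps from the second equation in~\eqref{eq:yw} and the second estimate in Lemma~\ref{lem:log}, with $(\psi,\Psi,p)$ and $(\phi,\Phi,p')$ interchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:quant}}, part \textup{1}]
By shifting $\Delta$ we may take $s=0$. Lemma~\ref{lem:dyadic} gives $\norm y_1\le3\Psi(t/4)$ and $\norm w_1\le3\Phi(t/4)$. By~\eqref{eq:Gamma} its second part applies to $y$ with $m=\Phi/\Gamma$, and so
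\[
\norm y_{L^p(t/4,t/2)}\norm w_{L^{p'}(t/4,t/2)}=\frac{y_{-2}\,w_{-2}}{t_{-2}}\le\frac{5\Gamma}{\Phi(t/4)}\cdot3\Phi(t/4)=15\Gamma .
\]
Lemma~\ref{lem:split}, subadditivity and~\eqref{eq:Gamma} now show that
\[
\norm{T_\Delta(t,0)-T(t)}\le6\delta\Gamma+36\delta^2\Gamma^2+15\delta^2N_p\Gamma\le7\delta\Gamma .\qedhere
\]
\end{proof}

The step from boundedness to strong stability requires no information on the spectrum. The remaining two lemmas of this section do not use contractivity.

\begin{lemma}\label{lem:stab}
Let $T(t)$ be strongly stable, and assume $\norm{T_\Delta(t,0)}\le M$ for all $t\ge0$ and $\Delta\in\PP_{\delta'}$. If $\delta<\delta'$ and $\Delta\in\PP_\delta$, then $T_\Delta(t,0)x\to0$ for every $x\in X$.
\end{lemma}

\begin{proof}
Consider the Dyson--Phillips series $T_{z\Delta}(t,s)=\sum_{n\ge0}z^nV_n(t,s)$, $z\in\C$, where $V_0(t,s)=T(t-s)$. Since $\PP_{\delta'}$ is shift invariant, Cauchy's estimate gives $\norm{V_n(t,s)}\le M(\delta/\delta')^n$. It is therefore enough to show that $V_n(t,0)x\to0$ for each $n$. Comparing coefficients in $T_{z\Delta}(t,0)=T_{z\Delta}(t,s)T_{z\Delta}(s,0)$ yields
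\[
V_n(t,0)x=T(t-s)V_n(s,0)x+\sum_{k<n}V_{n-k}(t,s)V_k(s,0)x .
\]
Hence $\limsup_{t\to\infty}\norm{V_n(t,0)x}\le M\sum_{k<n}\norm{V_k(s,0)x}$ for every $s$. Letting $s\to\infty$ proves the claim by induction on $n$.
\end{proof}

\begin{lemma}\label{lem:lin}
Let $y$ be a continuous $Y$-valued function and $u$ a measurable $U$-valued function on an interval, with $\norm{u(t)}\le\delta\norm{y(t)}$. For each $\delta'>\delta$ there exists $\Delta\in\PP_{\delta'}$ such that $u=\Delta y$. In particular, every $\delta$-trajectory has the form $T_\Delta(t,0)x(0)$ with $\Delta\in\PP_{\delta'}$.
\end{lemma}

\begin{proof}
By continuity, on the set where $y\ne0$ there is a countably valued measurable function $\ell$ with $\norm{\ell(t)}=1$ and $\abs{\ip{y(t)}{\ell(t)}}\ge(\delta/\delta')\norm{y(t)}$. Put $\Delta=(u\otimes\ell)/\ip y\ell$ on this set and $\Delta=0$ elsewhere.
\end{proof}

\section{Necessity of the Conditions}\label{sec:nec}

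In this section we complete the proofs of Theorems~\ref{thm:main} and~\ref{thm:quant}. The main work is done in discrete time, where the time step can be changed repeatedly.

A \emph{discrete system} is a triple $\Sigma=(S,B,C)$ with $S\in\Lin(X)$, $B\in\Lin(U,X)$ and $C\in\Lin(X,Y)$, for which there are contractions $S_U$ and $S_Y$ satisfying $SB=BS_U$ and $CS=S_YC$. We put
\[
k_m=CS^mB,\qquad(\F_\Sigma u)_i=\sum_{0\le j<i}k_{i-1-j}u_j,\qquad i\ge0 .
\]
Note that $S_Y^ik_mS_U^j=k_{i+m+j}$. In particular $\norm{k_m}$ is nonincreasing. We say that $\Sigma$ has \emph{margin} $\rho$ if
\[
\abs{\ip{Sx}{x^\ast}}+\rho\norm{Cx}\norm{B^\ast x^\ast}\le\norm x\norm{x^\ast},\qquad x\in X,\ x^\ast\in X^\ast .
\]
In that case $S+B\Delta C$ is a contraction whenever $\norm\Delta\le\rho$.

\begin{theorem}\label{thm:disc}
For each $1<p<\infty$ there is a constant $K_p'$ such that $\norm{\F_\Sigma}_{\ell^p(U)\to\ell^p(Y)}\le K_p'/\rho$ for every discrete system $\Sigma$ with margin $\rho>0$.
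\end{theorem}

The proof occupies the next four lemmas. We first bound the averages
\[
a_n=a_n(\Sigma)=\frac1n\sup\Bigl\{\sum_{i=0}^{n-1}\norm{(\F_\Sigma u)_i}\Bigm|\sup_j\norm{u_j}\le1\Bigr\}.
\]
Clearly $a_1=0$ and $na_n$ is nondecreasing. We compare $\Sigma$ with the coarser discrete system $\Sigma_n=(S^n,S^nB,CS^n)$, whose kernel is $(k_{(m+2)n})_{m\ge0}$.

We use Carath\'eodory's inequality in the following form. If $F(z)=\sum_\nu F_\nu z^\nu$ is an entire function of one or several variables and $\abs F\le1$ on the unit polydisc, then
\begin{equation}\label{eq:Car}
\abs{F_\nu}\le2(1-\abs{F_0}),\qquad\nu\ne0 .
\end{equation}
Indeed, we may assume $F_0\ge0$. Then $-F_\nu$ is a Fourier coefficient of the nonnegative function $2(1-\re F)$ on the torus, whose mean is $2(1-F_0)$.

The following lemma is the key step of the paper.

\begin{lemma}\label{lem:renorm}
If $\Sigma$ has margin $\rho>0$ and $n\ge2$ is even, then $\Sigma_n$ has margin $\rho^2na_n/40$.
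\end{lemma}

\begin{proof}
Fix unit vectors $x$ and $x^\ast$, and put
\[
D=1-\abs{\ip{S^nx}{x^\ast}},\qquad f_j=\norm{CS^jx},\qquad g_j=\norm{(S^jB)^\ast x^\ast}.
\]
The sequences $f_j$ and $g_j$ are nonincreasing. We have to show that $na_nf_ng_n\le40D/\rho^2$.

For contractions $\Delta_j,\Delta_j'\in\Lin(Y,U)$, $0\le j<n$, let $\Pi_j=S+\frac\rho2B(z_1\Delta_j+z_2\Delta_j')C$. The polynomial $\ip{\Pi_{n-1}\cdots\Pi_0x}{x^\ast}$ is bounded by $1$ on the bidisc. Its coefficient of $z_1z_2$ is $\frac{\rho^2}4(Q(\Delta,\Delta')+Q(\Delta',\Delta))$, where
\[
Q(\Delta,\Delta')=\sum_{0\le j<i<n}\ip{S^{n-1-i}B\Delta_ik_{i-1-j}\Delta_j'CS^jx}{x^\ast}.
\]
By~\eqref{eq:Car},
\begin{equation}\label{eq:Q}
\abs{Q(\Delta,\Delta')+Q(\Delta',\Delta)}\le8D/\rho^2 .
\end{equation}
We apply this to two choices of the perturbations. In both, $v,u_j\in U$ and $\ell,\ell_j\in Y^\ast$ are arbitrary vectors of norm at most one.

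First let $\Delta_j'=(S_U^jv)\otimes\ell_j$ for $j<n/2$, let $\Delta_i=u_i\otimes(S_Y^{n-1-i})^\ast\ell$ for $i\ge n/2$, and let the other terms be zero. Then $Q(\Delta',\Delta)=0$. Since $S_Y^{n-1-i}k_{i-1-j}S_U^j=k_{n-2}$, we have
\[
Q(\Delta,\Delta')=\ip{k_{n-2}v}\ell\sum_{j<n/2}\ip{CS^jx}{\ell_j}\sum_{n/2\le i<n}\ip{S^{n-1-i}Bu_i}{x^\ast}.
\]
Taking the supremum in~\eqref{eq:Q} and using monotonicity, we get
\begin{equation}\label{eq:rev}
\norm{k_n}\sum_{j<n}f_j\sum_{j<n}g_j\le4\norm{k_{n-2}}\sum_{j<n/2}f_j\sum_{j<n/2}g_j\le32D/\rho^2 .
\end{equation}

Next let $\Delta_j'=u_j\otimes(S_Y^{n-j})^\ast\ell$ and $\Delta_j=(S_U^{j+1}v)\otimes\ell_j$ for all $0\le j<n$. Then
\begin{align*}
Q(\Delta,\Delta')&=\ip{S^nBv}{x^\ast}\ip{CS^nx}\ell\sum_{i<n}\ip{(\F_\Sigma u)_i}{\ell_i},\\
Q(\Delta',\Delta)&=\ip{k_nv}\ell\sum_{j<i<n}\ip{S^{n-1-i}Bu_i}{x^\ast}\ip{CS^jx}{\ell_j}.
\end{align*}
The modulus of the second expression is at most $32D/\rho^2$ by~\eqref{eq:rev}. The supremum of the modulus of the first is $na_nf_ng_n$. The claim now follows from~\eqref{eq:Q}.
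\end{proof}

\begin{lemma}\label{lem:sub}
If $\Sigma$ has margin $\rho>0$, then for all $m,n\ge1$
\[
a_{2n}\le a_n+2/\rho\qquad\text{and}\qquad a_{mn}\le4a_{4n}+na_m(\Sigma_n).
\]
\end{lemma}

\begin{proof}
With the notation of the previous proof, Cauchy's estimate for the linear term in the product of the operators $S+\rho zB\Delta_jC$ gives $\rho\sum_{j<n}f_jg_{n-1-j}\le1$ for every $n\ge1$. Hence $\rho n\norm{k_{2n-2}}\le\rho n\norm{CS^{n-1}}\norm{S^{n-1}B}\le1$. It follows that $(l+1)\norm{k_l}\le2/\rho$ for all $l\ge0$. Splitting $\{0,\dots,2n-1\}$ into two halves, we obtain
\[
2na_{2n}\le2na_n+\sum_{0\le j<n\le i<2n}\norm{k_{i-1-j}}\le2na_n+\sum_{l=0}^{2n-2}(l+1)\norm{k_l}\le2na_n+4n/\rho .
\]

For the second inequality let $\sup_j\norm{u_j}\le1$, and consider the blocks $J_q=\{qn,\dots,(q+1)n-1\}$, $0\le q<m$. The inputs in the blocks $J_r$ with $q-2\le r\le q$ contribute at most $3na_{3n}\le4na_{4n}$ to $\sum_{i\in J_q}\norm{(\F_\Sigma u)_i}$. Define
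\[
u_r'=\frac1n\sum_{j\in J_r}S_U^{(r+1)n-1-j}u_j ,
\]
so that $\norm{u_r'}\le1$. For $i\in J_q$ and $q\ge3$ the contribution of the earlier blocks is
\[
\sum_{r\le q-3}\sum_{j\in J_r}k_{i-1-j}u_j=nS_Y^{i-qn}\sum_{r\le q-3}k_{(q-1-r)n}u_r'=nS_Y^{i-qn}(\F_{\Sigma_n}u')_{q-2}.
\]
Summing over $i<mn$ gives $mna_{mn}\le4mna_{4n}+n^2ma_m(\Sigma_n)$.
\end{proof}

\begin{lemma}\label{lem:an}
If $\Sigma$ has margin $\rho>0$, then $\rho a_n\le1376$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Since $na_n$ is nondecreasing, it suffices to prove $\rho a_m\le688$ when $m$ is a power of two. We use induction on $m$, simultaneously for all discrete systems. There is nothing to prove if $\rho a_m<80$, which includes the case $m=1$. Otherwise let $n$ be the smallest power of two with $\rho a_n\ge80$. Then $2\le n\le m$ and $\rho a_{n/2}<80$, so $\rho a_{4n}\le86$ by Lemma~\ref{lem:sub}. By Lemma~\ref{lem:renorm} the system $\Sigma_n$ has margin $2\rho n$. The induction hypothesis gives $2\rho na_{m/n}(\Sigma_n)\le688$, and Lemma~\ref{lem:sub} yields $\rho a_m\le4\cdot86+344=688$.
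\end{proof}

It remains to pass from bounded inputs to inputs in $\ell^p$.

\begin{lemma}\label{lem:weak}
Let $a,\eps,\mu>0$ and $\sup_na_n\le a$. If $\sum_{j<n}\norm{u_j}\le\eps\mu n$, then
\[
\#\{i<n\mid\norm{(\F_\Sigma u)_i}>\mu\}\le2n\sqrt{\eps a}.
\]
\end{lemma}

\begin{proof}
We truncate the input at the level $\lambda=\mu\sqrt{\eps/a}$ and carry the excess forward. Let $e_{-1}=0$. Recursively, let $v_j$ be the radial projection of $S_Ue_{j-1}+u_j$ onto the closed ball of radius $\lambda$, and let $e_j=S_Ue_{j-1}+u_j-v_j$. Then $\norm{e_j}+\norm{v_j}\le\norm{e_{j-1}}+\norm{u_j}$, so $\sum_{j<n}\norm{v_j}\le\eps\mu n$. Since $e_j\ne0$ implies $\norm{v_j}=\lambda$, at most $\eps\mu n/\lambda$ of the vectors $e_0,\dots,e_{n-1}$ are nonzero. Moreover,
\[
(\F_\Sigma(u-v))_i=CB\sum_{j<i}S_U^{i-1-j}(u_j-v_j)=CBe_{i-1}.
\]
Finally, $\sum_{i<n}\norm{(\F_\Sigma v)_i}\le na\lambda$. The cardinality in question is therefore at most $\eps\mu n/\lambda+na\lambda/\mu=2n\sqrt{\eps a}$.
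\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:disc}}]
Let $a=1376/\rho$ and $u\in\ell^p(U)$. Let $y$ be the restriction of $\F_\Sigma u$ to a finite set $\{0,\dots,m\}$, and let $u^\sharp$ be the uncentered Hardy--Littlewood maximal function of the sequence $(\norm{u_j})$. Put $E_\mu=\{i\le m\mid\norm{y_i}>\mu\}$. Since $y_0=0$, each maximal interval in $E_\mu$ has the form $J=\{r+1,\dots,r+n\}$ with $r\ge0$ and $\norm{y_r}\le\mu$. For $i\in J$ we have
\[
y_i=S_Y^{i-r}y_r+(\F_\Sigma\tilde u)_{i-r},\qquad\tilde u_j=u_{r+j}.
\]
Thus $\norm{(\F_\Sigma\tilde u)_{i-r}}>\mu$ for $i\in J\cap E_{2\mu}$. If $u^\sharp\le\eps\mu$ at some point of $J$, then Lemmas~\ref{lem:an} and~\ref{lem:weak}, applied to $\tilde u_0,\dots,\tilde u_n$, show that $\#(J\cap E_{2\mu})\le2(n+1)\sqrt{\eps a}\le4n\sqrt{\eps a}$. Consequently
\[
\#E_{2\mu}\le4\sqrt{\eps a}\,\#E_\mu+\#\{u^\sharp>\eps\mu\}.
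\]
Multiplying by $p\mu^{p-1}$ and integrating over $\mu>0$, we obtain
\[
2^{-p}\norm y_p^p\le4\sqrt{\eps a}\,\norm y_p^p+\eps^{-p}\norm{u^\sharp}_p^p .
\]
Choose $\eps$ so that $4\sqrt{\eps a}=2^{-p-1}$. The maximal theorem gives $\norm y_p\le K_p'\rho^{-1}\norm u_p$ with $K_p'$ depending only on $p$, and we let $m\to\infty$.
\end{proof}

We now return to continuous time.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:quant}}, part \textup{2}]
Let $\mathcal S$ be the class of perturbations in (b). For $\Delta\in\mathcal S$ and $h>0$, the entire function $F(z)=\ip{T_{z\Delta}(h,0)x}{x^\ast}$ satisfies
\[
F(0)=\ip{T(h)x}{x^\ast},\qquad F'(0)=\int_0^h\ip{T(h-s)B\Delta(s)CT(s)x}{x^\ast}\,ds .
\]
By ($\ast$), applied to the real parts of the integrands with constant $\Delta=\delta\,v\otimes\ell$ and unit vectors $v$ and $\ell$,
\begin{equation}\label{eq:first}
\sup_{\Delta\in\mathcal S}\abs{F'(0)}=\delta\int_0^h\norm{B^\ast T(h-s)^\ast x^\ast}\,\norm{CT(s)x}\,ds .
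\end{equation}
Cauchy's estimate now gives $\Gamma\le M/\delta$.

The number $N_p$ does not depend on the norm of $X$. We may therefore give $X$ the equivalent norm $\sup\{\norm{T_\Delta(t,0)x}\mid t\ge0,\ \Delta\in\mathcal S\}$. Since $\mathcal S$ is closed under concatenation, all $T_\Delta(h,0)$ with $\Delta\in\mathcal S$ are contractions in this norm. By~\eqref{eq:Car}, \eqref{eq:first} and monotonicity, the discrete system $\Sigma=(T(h),T(h)B,CT(h))$ has margin $\delta h/2$. Theorem~\ref{thm:disc} shows that $\norm{h\F_\Sigma}\le2K_p'/\delta$ on $\ell^p$.

Let $u\in C_c(\R_+;U)$ and $u_j=u(jh)$. Then
\[
h(\F_\Sigma u)_i=h\sum_{j<i}CT((i+1-j)h)Bu(jh)
\]
differs from $(\F u)(ih)$ by $o(1)$ as $h\to0$, uniformly for $ih$ in a bounded interval. This follows from the uniform continuity of $(r,s)\mapsto CT(r)Bu(s)$ on compact sets. Letting $h\to0$ we get $\norm{\F u}_{L^p(0,\tau)}\le(2K_p'/\delta)\norm u_{L^p}$ for every $\tau>0$. By density, $N_p\le2K_p'/\delta$.
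\end{proof}

The last ingredient is a uniform boundedness principle with respect to the perturbation.

\begin{lemma}\label{lem:Baire}
Let Assumption~\textup{\ref{ass}} and \textup{(a)} be satisfied, and suppose $CT(t)\ne0$ for all $t\ge0$. Then $\sup\{\norm{T_\Delta(t,0)}\mid t\ge0,\ \Delta\in\PP_\delta\}<\infty$.
\end{lemma}

\begin{proof}
With the topology of $L^\infty_{\mathrm{loc}}$ the set $\PP_\delta$ is completely metrizable. The function $\Delta\mapsto\sup_t\norm{T_\Delta(t,0)}$ is lower semicontinuous on it, and finite by the Banach--Steinhaus Theorem. By Baire's Theorem there are $\Delta_0\in\PP_\delta$ and $\tau,\eps,M_0>0$ such that this function is at most $M_0$ on
\[
\mathcal N=\{\Delta\in\PP_\delta\mid\norm{\Delta-\Delta_0}_{L^\infty(0,\tau)}\le\eps\}.
\]
The entire function $z\mapsto CT_{z\Delta_0}(\tau,0)$ does not vanish at $z=0$. Replacing $\Delta_0$ by $z\Delta_0$ for a suitable $z<1$ close to $1$ and decreasing $\eps$, we may assume that $\norm{\Delta_0}_\infty+\eps\le\delta$ and that $CT_{\Delta_0}(\tau,0)x_0\ne0$ for a unit vector $x_0$. The kernel of $C$ is invariant under $T(t)$, and hence under the perturbed evolution. Therefore $y_0(t)=CT_{\Delta_0}(t,0)x_0$ has no zeros in $[0,\tau]$.

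Define $q(x)=\sup\{\norm{T_\Delta(t,0)x}\mid t\ge0,\ \Delta\in\PP_\delta\}$, a seminorm with values in $[0,\infty]$. The elements of $\mathcal N$ can be continued freely after time $\tau$, and so $q(T_\Delta(\tau,0)x)\le M_0\norm x$ for $\Delta\in\mathcal N$. Let $\mathbb Bv=\int_0^\tau T(\tau-s)Bv(s)\,ds$. If the norm of $v\in L^\infty(0,\tau;U)$ is sufficiently small, then $\norm{v-\Delta_0\F v}\le\frac\eps2\norm{y_0+\F v}$ almost everywhere on $[0,\tau]$. By Lemma~\ref{lem:lin} there exists $\Delta\in\mathcal N$ with $(\Delta-\Delta_0)(y_0+\F v)=v-\Delta_0\F v$, that is, $\Delta(y_0+\F v)=\Delta_0y_0+v$. It follows that
\[
T_\Delta(\tau,0)x_0=T_{\Delta_0}(\tau,0)x_0+\mathbb Bv ,
\]
and so $q(\mathbb Bv)\le2M_0$. By homogeneity $q(\mathbb Bv)\lesssim\norm v_\infty$ for all $v$.

By Gronwall's Lemma the operators $T_\Delta(t,0)$, $\Delta\in\PP_\delta$, $t\le\tau$, are uniformly bounded. For any $\Delta\in\PP_\delta$ and $x\in X$ we thus have $T_\Delta(\tau,0)x=T_{\Delta_0}(\tau,0)x+\mathbb Bv$ with $\norm v_\infty\lesssim\norm x$. Hence $q(T_\Delta(\tau,0)x)\lesssim\norm x$, which gives the required bound for $t\ge\tau$.
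\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
The conditions are unaffected by equivalent renorming, so we may assume that the three semigroups are contractive. By the first part of Theorem~\ref{thm:quant} and Lemma~\ref{lem:lin}, (d) implies (c). If $T(t)$ is strongly stable, then (d) also implies (f), by Lemma~\ref{lem:stab}. Each of (c) and (f) clearly implies (a).

Assume (a). If $CT(t)\ne0$ for all $t$, then (b) follows from Lemma~\ref{lem:Baire}. Otherwise $CT(t)$ vanishes for large $t$, so (d) holds trivially, and (b) follows from (c). Finally, (b) implies (e) by the second part of Theorem~\ref{thm:quant}, and (e) implies (d).
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:MV}}]
We use contractive norms. If the integrals are finite, then $\Psi$ is bounded by the Closed Graph Theorem. Then $\Gamma<\infty$, and $N_1<\infty$ by Fubini's Theorem. Conversely, let $\Gamma<\infty$. If $T(t)$ is exponentially stable, the integrals are finite. Otherwise $\phi(t)=\norm{T(t)}=1$ for all $t$, and $\Psi\le\Gamma$ by~\eqref{eq:Gamma}.
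\end{proof}

\section{Fractional Graph Norms and Rates of Decay}\label{sec:frac}

Here we prove Theorem~\ref{thm:rates} and Corollaries~\ref{cor:frac} and~\ref{cor:MR}. We keep the notation of Section~\ref{sec:suff}. By Lemma~\ref{lem:lin}, it is enough to prove the estimates of Theorem~\ref{thm:rates} for linear perturbations $\Delta\in\PP_\delta$.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:rates}}]
For the first part we use contractive norms. Choose $p>1$ with $p(1-\theta+\sigma)<1$. By Theorem~\ref{thm:main} we have $N_p<\infty$, and we choose $\delta$ with $\delta(N_p+\Gamma)\le2^{-7}$. Since $\Phi(s)\lesssim s^{1-\theta}$, Lemma~\ref{lem:dyadic} with $m$ a multiple of $s^\theta$ gives
\[
\norm w_{L^1(0,t/2)}\lesssim t^{1-\theta},\qquad\norm w_{L^{p'}(t/2,t)}\lesssim t^{1-\theta-1/p}.
\]
Let $x_0\in X$ satisfy $\norm{T(s)x_0}\le s^{-\sigma}$ for $s>0$. Then $\norm{CT(s)x_0}\le\psi(s/2)\norm{T(s/2)x_0}\lesssim s^{\theta-1-\sigma}$. The second identity in~\eqref{eq:voc} and H\"older's inequality imply
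\begin{align*}
\abs{\ip{T_\Delta(t,0)x_0}{x^\ast}}&\lesssim t^{-\sigma}+\int_0^ts^{\theta-1-\sigma}\norm{w(t-s)}\,ds\\
&\lesssim t^{-\sigma}+t^{\theta-1-\sigma+1/p}\norm w_{L^{p'}(t/2,t)}+t^{\theta-1-\sigma}\norm w_{L^1(0,t/2)}\lesssim t^{-\sigma}.
\end{align*}

For the second part we keep the Hilbert norms of $U$ and $Y$ and renorm only $X$, so that Lemma~\ref{lem:split} applies. Let $\delta N_2<1$. By~\eqref{eq:decay} we have $\norm{CT(s)B}\le K/s$ for some $K$. We insert a power weight, following an argument of Stein~\cite{Ste}. For $0<a<1/2$ and $u_a(r)=r^au(r)$,
\[
\norm{s^a(\F u)(s)-(\F u_a)(s)}\le K\int_0^1\frac{\xi^{-a}-1}{1-\xi}\,\norm{u_a(\xi s)}\,d\xi .
\]
By Minkowski's inequality the $L^2(0,t)$-norm of the right-hand side is at most $\kappa(a)\norm{u_a}_{L^2(0,t)}$, where
\[
\kappa(a)=K\int_0^1\frac{\xi^{-a}-1}{1-\xi}\,\xi^{-1/2}\,d\xi\longrightarrow0\qquad\text{as }a\to0 .
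\]
Fix $a$ with $\delta(N_2+\kappa(a))<1$. Then~\eqref{eq:yw} gives
\[
\norm{s^ay}_{L^2(0,t)}\lesssim\norm{s^aCT(s)x}_{L^2(0,t)}\lesssim t^a .
\]
Hence $\norm y_1\lesssim t^{1/2}$ and $\norm y_{L^2(t/4,t/2)}\lesssim1$. The same estimates hold for $w$. Lemma~\ref{lem:split} now bounds $T_\Delta(t,0)$ uniformly in $t$ and $\Delta\in\PP_\delta$. Since $\delta$ was only subject to the strict inequality $\delta N_2<1$, the assertions on (c) and (f) follow from Lemmas~\ref{lem:stab} and~\ref{lem:lin}.

If $\delta N_2>1$, then by~\eqref{eq:PW} there are $\lambda$ and $v$ with $\re\lambda>0$ and $\norm v<\delta\norm{CR(\lambda,A)Bv}$. Choose a rank one operator $\Delta$ with $\norm\Delta<\delta$ that maps $CR(\lambda,A)Bv$ to $v$. Then $R(\lambda,A)Bv$ is an eigenvector of $A+B\Delta C$ with eigenvalue $\lambda$, and its orbit is an unbounded $\delta$-trajectory.
\end{proof}

The first step of the next proof is the familiar passage from a multiplier bound to decay of order $1/t$, compare~\cite{BCT,BorTom,RozVer}.

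\begin{proof}[Proof of Corollary~\textup{\ref{cor:frac}}]
The operators~\eqref{eq:Lk} are sectorial, since $L_k=I-R(1+i\omega_k,A)$ and $R(1+i\omega_k,A)$ is power bounded. Assume $N_2<\infty$. The input $u(s)=T(s)x$ on $[0,t]$ produces the output $sL(\alpha)T(s)x$ on $[0,t]$. Since $\norm{L(\alpha)T(t)x}\lesssim\norm{L(\alpha)T(s)x}$ for $s\le t$, comparing the $L^2$-norms gives $\norm{L(\alpha)T(t)}\lesssim1/t$. We claim that
\begin{equation}\label{eq:mom}
\norm{L(s)T(t)}\lesssim t^{-s/\alpha},\qquad0<s<\alpha .
\end{equation}
For $d=1$ this follows from the Moment Inequality $\norm{L_1^sx}\lesssim\norm x^{1-s/\alpha}\norm{L_1^\alpha x}^{s/\alpha}$ for sectorial operators~\cite[Prop.~6.6.4]{Haa}.

For $d\ge2$ consider the commutative unital Banach algebra generated by $L_1,\dots,L_d$. The resolvent identity shows that no character of this algebra vanishes on two different $L_k$. For an integer $n\ge\alpha$ the elements $P_k=\prod_{l\ne k}L_l^n$ therefore lie in no common maximal ideal, and $I=\sum_kQ_kP_k$ for some $Q_k$ in the algebra. The Moment Inequality now gives
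\[
\norm{L(s)T(t)}\lesssim\sum_k\norm{L_k^sP_kT(t)}\lesssim\sum_k\norm{L_k^\alpha P_kT(t)}^{s/\alpha}\lesssim\norm{L(\alpha)T(t)}^{s/\alpha},
\]
which proves~\eqref{eq:mom}. The same partition of the identity, with $n\ge s$, and the formula $L_k^s=(i\omega_k-A)^s(1+i\omega_k-A)^{-s}$ give the description of $\ran(L(s))$ stated in Section~\ref{sec:main}.

By~\eqref{eq:mom} the estimates~\eqref{eq:decay} hold with $\theta=\beta/\alpha$, so $\Gamma<\infty$. The first paragraph of the corollary thus follows from Theorem~\ref{thm:main}, Theorem~\ref{thm:rates} with $\sigma=s/\alpha$, and~\eqref{eq:mom}. If $X$ is a Hilbert space and $N_2=\infty$, then the eigenvector construction in the previous proof yields arbitrarily small constant rank one perturbations with unbounded semigroups. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:MR}}]
Renorm $X$ so that $T(t)$ is contractive. By analyticity \eqref{eq:decay} holds uniformly in $h$, and so $\Gamma$ is bounded uniformly in $h$. By Theorem~\ref{thm:quant} and Lemma~\ref{lem:lin}, condition (c) holds uniformly in $h$ if and only if $N_2$ is bounded uniformly in $h$. Here $\F u=-T(2h)A(T\ast u)$. Maximal regularity implies such a bound, and the converse follows by letting $h\to0$ and using Fatou's Lemma.
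\end{proof}

\section{Perturbation of Multiplication Semigroups and Analytic Semigroups}\label{sec:ex}

We give three examples. In the first the condition on $\Gamma$ is decisive, in the second the stability radius can be computed, and in the third the condition on $N_2$ fails although the transfer function is bounded.

We begin with Example~\ref{ex:diag}. There $\norm{AR(\lambda,A)}\le1$ for $\re\lambda>0$, so $N_2<\infty$. Moreover, $\psi(t)\le1/t$ and $\Phi(t)\le t\norm B$. By~\eqref{eq:Gamma}, robustness is therefore equivalent to boundedness of $\phi\Psi$. For $t\ge2$ the function $\phi(t)=\sup_ke^{-t/k}(\log(1+k))^{-a}$ is comparable to $(\log t)^{-a}$. The identity $\int_0^\infty s\norm{AT(s)x}^2ds=\norm x^2/4$ and the Cauchy--Schwarz inequality give $\Psi(t)\le1+\frac12\sqrt{\log t}$. On the other hand, the unit vector $x=n^{-1/2}\sum_{j=1}^ne_{2^j}$ satisfies $\norm{AT(s)x}\ge n^{-1/2}2^{-j}e^{-1}$ on $[2^{j-1},2^j]$ for $1\le j\le n$, and so $\Psi(2^n)\ge\sqrt n/(2e)$. Hence $\phi(t)\Psi(t)$ is comparable to $(\log t)^{1/2-a}$, which is bounded exactly when $a\ge1/2$.

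Next consider the strongly stable semigroup from \cite[Sec.~6]{Pau14}, generated by $(Af)(\mu)=\mu f(\mu)$ on $L^2(\Omega)$, where $\Omega=\{\mu\in\C\mid\abs{\mu+1}\le1\}$. Take $B=C=-A$. On $\Omega$ we have $\abs\mu^2\le2\abs{\re\mu}$, with equality on the boundary. Thus $\norm{AT(t)}\lesssim t^{-1/2}$ and
\[
N_2=\sup_{\mu\in\Omega\setminus\{0\}}\frac{\abs\mu^2}{\abs{\re\mu}}=2 .
\]
By Theorem~\ref{thm:rates}, all solutions of $\dot x=Ax+AF(t,x)$ tend to zero if $\norm{F(t,x)}\le\delta\norm{Ax}$ with $\delta<1/2$. The number $1/2$ cannot be increased, even for constant linear perturbations of rank one.

Finally, let $1<q<\infty$ and $q\ne2$. Kalton and Lancien~\cite{KalLan} proved that some generator $A_0$ of a bounded analytic semigroup $T_0(t)$ on $L^q(0,1)$ fails to have maximal regularity, even on bounded time intervals. Subtracting the identity, we may assume that $T_0(t)$ is exponentially stable. Then $A=\bigoplus_{n\ge1}A_0/n$ generates a strongly stable bounded analytic semigroup on $X=\ell^q(L^q(0,1))$. Let $L=-A(1-A)^{-1}$ and $B=C=L^{1/2}$.

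For $\re\lambda>0$ we have $\norm{R(\lambda,A)}\lesssim\abs\lambda^{-1}$ and $\norm{LR(\lambda,A)}\lesssim1$, and hence $\norm{L^{1/2}R(\lambda,A)}\lesssim\abs\lambda^{-1/2}$. The formula
\[
R(\lambda,A+B\Delta C)=R(\lambda,A)+R(\lambda,A)B\bigl(I-\Delta CR(\lambda,A)B\bigr)^{-1}\Delta CR(\lambda,A)
\]
shows that all small constant $\Delta$ give bounded analytic semigroups with a common bound. These are strongly stable by the proof of Lemma~\ref{lem:stab}, which only uses multiples of the given perturbation. However, after rescaling time, the restriction of $\F$ to the $n$th summand becomes $u\mapsto-(1-A_0/n)^{-1}A_0(T_0\ast u)$. A bound uniform in $n$ would give maximal regularity of $A_0$, and so $N_2=\infty$. By Theorem~\ref{thm:main}, for every $\delta>0$ one of the equations~\eqref{eq:pert} has an unbounded solution. The last assertion of Corollary~\ref{cor:frac} is therefore false on $L^q$-spaces.

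\section{Conclusions}\label{sec:concl}

We have characterized the invariant norms in which boundedness and strong stability of a semigroup are robust under time-varying and nonlinear perturbations. The criterion consists of a bound for the input-output map and a bound for the first order term of the perturbation series. The examples show that neither condition implies the other. For fractional graph norms with positive exponents only the first condition remains, and on Hilbert spaces it can be tested with constant perturbations of rank one.

If only constant perturbations are allowed, our conditions are still sufficient, but the first and third examples show that they need not be necessary. We have not characterized robustness in that narrower sense outside the Hilbert space case of Corollary~\ref{cor:frac}. We have also not determined the exact stability radius when $\theta\ne1/2$, or whether the characterization holds on real Banach spaces, where the analyticity arguments are unavailable.

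\end{document}
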